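\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Siegel's domain in degree three]{Explicit inequalities for Siegel's fundamental domain in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit finite system of inequalities for Siegel's fundamental domain of $Sp(6,\Z)$. The corresponding problem for $Sp(4,\Z)$ was solved by Gottschling in 1959. We also determine all walls of the region of highest points in degree three. They form exactly three classes, represented by the partial inversions of rank one, two and three. Degree three is the last case of this kind: in every degree $g\geq4$ the partial inversions fail to cut out the fundamental domain.
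\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to describe Siegel's fundamental domain for $Sp(6,\Z)$ by an explicit finite list of inequalities. The group $\Gamma=Sp(2g,\Z)$ acts by $\tau\mapsto(A\tau+B)(C\tau+D)^{-1}$ on the space $\HH_g$ of complex symmetric $g\times g$ matrices $\tau=X+iY$ with $Y$ positive definite. Such a transformation divides the height $\det Y$ by $|\det(C\tau+D)|^2$. Hence the points that are highest in their orbits form the region
$$\B_g=\Big\{\tau\in\HH_g;\ |\det(C\tau+D)|\geq1\ \text{ for all }\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in\Gamma\Big\}.$$
Siegel's fundamental domain is $\F_g=\B_g\cap\PP_g$, where $\PP_g$ is the set on which $Y$ is Minkowski reduced and all $|x_{ij}|\leq\frac12$.

Siegel \cite{S} proved that finitely many of the determinant inequalities suffice to define $\F_g$, without listing them. For $g=1$ only $|\tau|\geq1$ is needed. For $g=2$ Gottschling \cite{G} found the nineteen that are needed. The lack of a list for $g\geq3$ is a familiar obstacle in the computation of theta functions, where one works with weaker notions of reduction instead; see \cite{DH}, \cite{LT}, \cite{FJK}. Partial results in degree three, on the conditions with $C$ of rank one, are in the thesis of Jaber \cite{J}. To our knowledge no complete list has been given in degree three.

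We follow the general plan of \cite{G}, which is to bound the possible pairs $(C,D)$ by reduction theory and then examine the survivors. In degree three the pairs with $|\det C|=2$ survive these bounds. We eliminate them by an averaging identity combined with a sharp estimate for residue classes modulo $2$ of a ternary lattice.

We write $\tau[U]=U^t\tau U$. An integer $g\times r$ matrix is \emph{primitive} if its columns are part of a basis of $\Z^g$. Let $\UU_1$ be the set of the thirteen nonzero columns $w\in\{-1,0,1\}^3$ whose first nonzero entry is $1$. If that entry is $w_k$, let $U_w$ be the $3\times2$ matrix with columns $e_i-w_ie_k$, $i\neq k$. Put
$$\UU_2=\{U_w;\ w\in\UU_1\},\qquad \UU_3=\{I\}.$$
We prove three theorems.

\begin{thm}\label{t1}
A point $\tau=X+iY\in\HH_3$ belongs to $\F_3$ if and only if
\begin{gather}
y_{11}\leq y_{22}\leq y_{33},\qquad 0\leq2y_{12}\leq y_{11},\qquad 0\leq2y_{23}\leq y_{22},\label{m1}\\
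2|y_{13}|\leq y_{11},\qquad 2(y_{12}+y_{23}-y_{13})\leq y_{11}+y_{22},\qquad |x_{ij}|\leq\tfrac12,\label{m2}
\end{gather}
and
\begin{equation}\label{list}
|\det(\tau[U]+S)|\geq1
\end{equation}
for $r=1,2,3$, every $U\in\UU_r$, and every symmetric integer $r\times r$ matrix $S$ with entries of absolute value at most $5-r$.
\end{thm}

In any degree, we call (\ref{list}) a \emph{unimodular inequality of rank $r$} if $U$ is a primitive $g\times r$ matrix and $S$ is a symmetric integer matrix. The pairs $(U,S)$ and $(UV,S[V])$, $V\in GL(r,\Z)$, give the same inequality, and we identify them. The next theorem is an irredundant description of $\B_3$. Here $\Gamma_\infty$ is the subgroup of $\Gamma$ with $C=0$.

\begin{thm}\label{t2}
(i) The region $\B_3$ is defined by the unimodular inequalities.

(ii) These inequalities form three orbits under $\Gamma_\infty$, one for each rank. The omission of any single one of them gives a strictly larger region.
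\end{thm}

\begin{thm}\label{t3}
Let $g\geq4$ and let $E$ be the $g\times g$ matrix with all entries $1$. The point
$$\tau=\frac12E+i\Big(I-\frac{13}{25g}E\Big)\in\HH_g$$
satisfies every unimodular inequality but does not belong to $\B_g$. Consequently the unimodular inequalities cut $\F_g$ out of $\PP_g$ if and only if $g\leq3$.
\end{thm}

\begin{rem}
There are $13\cdot9+13\cdot7^3+5^6=20201$ inequalities (\ref{list}) in Theorem \ref{t1}. Unlike Gottschling's list, this one is not claimed to be minimal. We do not decide which walls of $\B_3$ meet the interior of $\PP_3$, so the exact number of faces of $\F_3$ remains open.
\end{rem}

\begin{rem}
Theorem \ref{t1} gives an exact reduction algorithm in degree three. Move $\tau$ into $\PP_3$ by $\Gamma_\infty$ and test (\ref{list}). If a test fails, apply the corresponding transformation of Example \ref{ex2} below and start again. The height increases at each step. An orbit has only finitely many heights above a given positive number \cite{K}, so the process stops, and it stops in $\F_3$. By Theorem \ref{t3}, the same procedure can stop outside $\F_g$ when $g\geq4$, even if all unimodular inequalities are tested.
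\end{rem}

\section{Preliminaries}

This section collects the facts on the symplectic group and on quadratic forms that we use. General references are \cite{K}, \cite{M} and \cite{C}.

\begin{ex}\label{ex1}
The group $\Gamma_\infty$ acts by the maps $\tau\mapsto\tau[V]+S$, with $V\in GL(g,\Z)$ and $S$ symmetric and integral. These maps preserve $\B_g$, and every orbit of $\Gamma_\infty$ meets $\PP_g$. They permute the unimodular inequalities of each rank transitively, because a primitive matrix can be completed to an element of $GL(g,\Z)$.
\end{ex}

\begin{ex}\label{ex2}
Let $I_r$ be the diagonal $g\times g$ matrix with $r$ ones followed by zeros. The \emph{partial inversion} of rank $r$ is given by $A=D=I-I_r$ and $C=-B=I_r$. For this transformation $\det(C\tau+D)$ is the upper left $r\times r$ minor of $\tau$. Composing it with the maps of Example \ref{ex1}, we obtain all the expressions $|\det(\tau[U]+S)|$.
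\end{ex}

\begin{defn}
The denominator of a rational symmetric $r\times r$ matrix $R$ is the index $\nu(R)=[\Z^r+R\Z^r:\Z^r]$.
\end{defn}

We use Siegel's parametrization of the pairs $(C,D)$, see \cite{S}, \cite{M}. If $C$ has rank $r\geq1$, then
\begin{equation}\label{par}
|\det(C\tau+D)|=\nu(R)\,|\det(\tau[U]+R)|
\end{equation}
for a primitive $g\times r$ matrix $U$ and a rational symmetric $r\times r$ matrix $R$, both independent of $\tau$. Every such pair $(U,R)$ occurs. The unimodular inequalities are those with $\nu(R)=1$.

We have $\nu(R)=2$ exactly when $2R$ is integral and has rank one modulo $2$. A symmetric matrix of rank one over the field with two elements has the form $vv^t$. So in this case
\begin{equation}\label{half}
R\equiv\tfrac12vv^t\pmod{\text{integer matrices}},\qquad v\in\Z^r\setminus2\Z^r.
\end{equation}
This congruence depends only on the class of $v$ modulo $2\Z^r$.

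For a positive definite $Y$, let $\min Y$ be its least value on nonzero integer vectors. The conditions on $Y$ in (\ref{m1}), (\ref{m2}) are Minkowski's conditions for ternary forms, so (\ref{m1}), (\ref{m2}) define $\PP_3$. We need four classical results.

\smallskip
(A) A reduced binary form satisfies $y_{11}y_{22}\leq\frac43\det Y$. Hence every positive binary form satisfies $\det Y\geq\frac34(\min Y)^2$. See \cite[Ch.~II]{C}.

(B) A reduced ternary form satisfies $\min Y=y_{11}$ and $y_{11}y_{22}y_{33}\leq2\det Y$. See \cite[Ch.~II]{C}.

(C) Every positive ternary form satisfies $\min Y\cdot\min Y^{-1}\leq\frac32$. This is the value of the Berg\'e--Martinet constant in dimension three \cite{BM}.

(D) Every positive ternary form is equivalent under $GL(3,\Z)$ to a form
$$\sum_{0\leq i<j\leq3}p_{ij}(\xi_i-\xi_j)^2,\qquad \xi_0=0,\quad p_{ij}\geq0.$$
This is Selling's reduction, see \cite{CS}.
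\smallskip

If the columns of a primitive $3\times2$ matrix $U$ are orthogonal to the primitive vector $w$, then their cross product is $\pm w$, and
\begin{equation}\label{dual}
\det Y[U]=\det Y\cdot Y^{-1}[w].
\end{equation}
We will also use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{cs}
Y^{-1}[v]=\max_{\xi\neq0}\frac{(v^t\xi)^2}{Y[\xi]},\qquad v,\xi\ \text{real}.
\end{equation}

Finally let $T=M+iY\in\HH_r$. Let $\mu_1,\dots,\mu_r$ be the eigenvalues of the real symmetric matrix $Y^{-1/2}MY^{-1/2}$, and put $\mu=\max|\mu_j|$. Diagonalizing this matrix, we obtain for real vectors $u,u',v$
\begin{gather}
|\det T|=\det Y\prod_j(1+\mu_j^2)^{1/2}\geq\det Y,\label{det}\\
|u^tMu'|\leq\mu\,(Y[u]\,Y[u'])^{1/2},\qquad |T^{-1}[v]|\leq Y^{-1}[v].\label{ent}
\end{gather}
In particular,
\begin{equation}\label{mu}
|\det T|<1\quad\text{implies}\quad \det Y<1\ \text{ and }\ \mu\det Y<\sqrt{1-(\det Y)^2}.
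\end{equation}
Throughout the paper $\lambda=\sqrt3/2$.

\subsection{Outline of the proof}

There are two implications to prove.

(1) On $\PP_3$, the finite list of Theorem \ref{t1} implies all unimodular inequalities. We treat the ranks $1,2,3$ in this order. The inequalities of rank one and two give $\det Y>0.35$, and this bound controls the entries of $S$ in rank three.

(2) On $\HH_3$, the unimodular inequalities imply all the others. The bounds from (1) leave only the case $r=3$, $\nu(R)=2$ of (\ref{par}). There $\tau+R$ is the midpoint of the two integer translates $\tau+R\pm\frac12vv^t$ of $\tau$, and the determinant is an affine function on the line joining them. A short representative of $v$ modulo $2$ makes its slope small enough.

\section{Proof of the Main Theorems}

\subsection{Crude estimates for the unimodular inequalities}

Suppose that $\tau\in\PP_3$ and $|\tau_{11}|\geq1$. Then $y_{11}\geq\lambda$. By (B), for $\{i,j,k\}=\{1,2,3\}$,
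\begin{equation}\label{basic}
\min Y\geq\lambda,\qquad (Y^{-1})_{ii}\leq\frac{y_{jj}y_{kk}}{\det Y}\leq\frac2\lambda,\qquad y_{ii}\leq\frac{2\det Y}{\lambda^2}=\frac83\det Y.
\end{equation}

\begin{lem}\label{l1}
If $\tau\in\PP_3$ satisfies the inequalities of Theorem \ref{t1} with $r=1$, then it satisfies all unimodular inequalities of rank one.
\end{lem}

\noindent{\bf Proof of Lemma \ref{l1}.} The list contains $|\tau_{11}|\geq1$, so (\ref{basic}) holds. Suppose that $|\tau[u]+s|<1$ with $u$ primitive and $s\in\Z$. Then $Y[u]<1$, and (\ref{cs}) gives
$$u_i^2\leq Y[u]\,(Y^{-1})_{ii}<2/\lambda<4.$$
So $u$ or $-u$ lies in $\UU_1$, and $|X[u]|\leq\frac92$. The minimum of $|\tau[u]+s|$ over $s\in\Z$ is therefore attained with $|s|\leq4$. Thus an inequality of the list fails, a contradiction. \qed

\begin{lem}\label{l2}
If $\tau\in\PP_3$ satisfies the inequalities of Theorem \ref{t1} with $r=1,2$, then it satisfies all unimodular inequalities of rank two.
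\end{lem}

\noindent{\bf Proof of Lemma \ref{l2}.} Suppose that $|\det(\tau[U]+S)|<1$, and put $m=\det Y[U]$. By (A) and (\ref{det}) we have $\frac9{16}\leq m<1$. Let $w$ be a primitive vector orthogonal to the columns of $U$. By (\ref{cs}), (\ref{dual}) and (\ref{basic}),
$$w_i^2\leq y_{ii}\,Y^{-1}[w]=\frac{y_{ii}\,m}{\det Y}<\frac83.$$
So we may assume that $w\in\UU_1$. The columns of $U_w$ are a basis of the integer vectors orthogonal to $w$. After a change of basis we may therefore assume that $U=U_w$.

Let $u=e_i-w_ie_k$ and $u'=e_j-w_je_k$ be the two columns. For real $t$ the $j$th coordinate of $u'+tu$ is $1$. Hence $Y[u'+tu]\geq1/(Y^{-1})_{jj}\geq\lambda/2$, and
$$m=Y[u]\cdot\min_{t\in\R}Y[u'+tu]\geq\frac\lambda2\,Y[u].$$
The same bound holds for $Y[u']$. By (\ref{ent}) and (\ref{mu}), each entry of $X[U]+S$ has absolute value at most
$$\frac{2m\mu}{\lambda}<\frac2\lambda\sqrt{1-\Big(\frac9{16}\Big)^2}=\sqrt{\frac{175}{48}}<2.$$
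Each column of $U_w$ has at most two nonzero entries, and they are $\pm1$. So the entries of $X[U]$ have absolute value at most $2$. It follows that the entries of $S$ have absolute value at most $3$. Thus $(U,S)$ is in the list, a contradiction. \qed

\medskip
For rank three we need to improve the bound $\frac9{16}$. The following estimate is not optimal, but it is sufficient.

\begin{lem}\label{l3}
If $\sigma\in\HH_2$ satisfies all unimodular inequalities, then $\det\im\sigma\geq0.61$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{l3}.} Suppose that $m=\det\im\sigma<0.61$. The hypothesis and the number $m$ are invariant under $\Gamma_\infty$ and under $\sigma\mapsto-\bar\sigma$. Put
$$z_1=\sigma[e_1],\qquad z_2=\sigma[e_2],\qquad z_3=\sigma[e_1+e_2],\qquad y_j=\im z_j.$$
The inequalities of rank one give $y_j\geq\lambda$. We choose a reduced basis in which the off-diagonal entry of $\im\sigma$ is not positive. Then $y_3\leq y_1+y_2$, and (A) gives $y_1,y_2\leq4m/(3\lambda)<0.94$.

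An integer translation of $\sigma$ adds to $(z_1,z_2,z_3)$ an arbitrary integer triple with even sum. So we can move the real parts of the $z_j$ either all into $[0,1)$ or all into $[-1,0)$. Passing to $-\bar\sigma$ if necessary, we may assume that $0\leq\re z_j\leq1$ for $j=1,2,3$.

We have $\det\sigma=q(z_1,z_2,z_3)$ and $m=q(y_1,y_2,y_3)$, where
$$q(z_1,z_2,z_3)=\tfrac14(2z_1z_2+2z_1z_3+2z_2z_3-z_1^2-z_2^2-z_3^2).$$
For complex $a$ and $\delta=(\delta_1,\delta_2,\delta_3)$ this form satisfies
\begin{equation}\label{exp}
\begin{gathered}
q(a+\delta_1,a+\delta_2,a+\delta_3)=\frac34a^2+\frac a2\sum_j\delta_j+q(\delta),\\
|q(\delta)|\leq\frac14\Big(\sum_j|\delta_j|\Big)^2.
\end{gathered}
\end{equation}

Put $\eta_j=y_j-\lambda\geq0$ and $\eta=\eta_1+\eta_2+\eta_3$. Then $\eta<4\cdot0.94-3\lambda<1.2$. Taking $a=\lambda$ in (\ref{exp}) gives
$$m\geq\frac9{16}+\frac\lambda2\eta-\frac14\eta^2.$$
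The right side is concave in $\eta$, and it exceeds $0.61$ both at $\eta=0.12$ and at $\eta=1.2$. Therefore $\eta<0.12$. In particular $y_j<1$.

The inequalities $|z_j|\geq1$ and $|z_j-1|\geq1$ now give
$$|\re z_j-\tfrac12|\leq\varphi(\eta_j),\qquad \varphi(t)=\tfrac12-\sqrt{1-(\lambda+t)^2}.$$
The function $\varphi$ is convex, $\varphi(0)=0$, and $\varphi(0.12)<0.336$. So $\varphi(\eta_j)\leq2.8\,\eta_j$. With $a=\frac12+i\lambda$ and $\delta_j=z_j-a$ we get $|\delta_j|\leq3\eta_j$, hence $\sum|\delta_j|<0.36$. Since $|a|=1$, formula (\ref{exp}) yields
$$|\det\sigma|\leq0.75+0.18+0.0324<1.$$
This contradicts an inequality of rank two. \qed

\begin{cor}\label{c1}
Suppose that $\tau\in\HH_3$ satisfies all unimodular inequalities of rank one and two. Then $\min Y\geq\lambda$, $\det Y[U]\geq0.61$ for every primitive $3\times2$ matrix $U$, and $\det Y>0.35$.
\end{cor}

\noindent{\bf Proof of Corollary \ref{c1}.} For primitive $u$ choose $s\in\Z$ with $|X[u]+s|\leq\frac12$. Then $|\tau[u]+s|\geq1$ gives $Y[u]\geq\lambda$. The second statement is Lemma \ref{l3} for $\sigma=\tau[U]$. By (\ref{dual}) it says that $\det Y\cdot\min Y^{-1}\geq0.61$. Now (C) gives $\det Y\geq\frac23\lambda\cdot0.61>0.35$. \qed

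\begin{lem}\label{l4}
If $\tau\in\PP_3$ satisfies all the inequalities of Theorem \ref{t1}, then it satisfies all unimodular inequalities.
\end{lem}

\noindent{\bf Proof of Lemma \ref{l4}.} Ranks one and two are covered by Lemmas \ref{l1} and \ref{l2}, so Corollary \ref{c1} applies. In rank three we may take $U=I$. Suppose that $|\det(\tau+S)|<1$. By (\ref{ent}), (\ref{basic}) and (\ref{mu}), each entry of $X+S$ has absolute value at most
$$\frac83\,\mu\det Y<\frac83\sqrt{1-0.35^2}=\sqrt{6.24}<\frac52.$$
Since $|x_{ij}|\leq\frac12$, the entries of $S$ have absolute value at most $2$. Thus $(I,S)$ is in the list, a contradiction. \qed

\subsection{Fine estimates for the denominator two}

The bound $\det Y>0.35$ does not dispose of $\nu(R)=2$, which would require $\det Y\geq\frac12$. Instead we use the freedom in the choice of $v$ in (\ref{half}). The constant $3$ in the next lemma is attained for $Y=I$, and Lemma \ref{l6} needs exactly this constant.

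\begin{lem}\label{l5}
Let $Y$ be a positive ternary form. Every nonzero class of $\Z^3/2\Z^3$ contains a vector $v$ with $Y^{-1}[v]\leq3/\min Y$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{l5}.} We normalize $\min Y=1$. By (\ref{cs}) we must find, in each nonzero class of integral linear forms modulo $2$, a form $\ell$ with
\begin{equation}\label{goal}
\ell(\xi)^2\leq3Y[\xi]\qquad\text{for all }\xi\in\R^3.
\end{equation}
This statement is invariant under $GL(3,\Z)$, so we take $Y$ as in (D). Regard the $p_{ij}$ as weights on the edges of the complete graph with vertices $0,1,2,3$. If the vertices are split into two nonempty sets, then the total weight of the edges between them is a value of $Y$ at a nonzero vector with coordinates $0$ and $1$. So every such cut has weight at least $1$.

Six of the seven classes are represented by the differences $\xi_i-\xi_j$. The seventh contains the three forms
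$$\ell_1=\xi_0+\xi_1-\xi_2-\xi_3,\quad \ell_2=\xi_0-\xi_1+\xi_2-\xi_3,\quad \ell_3=\xi_0-\xi_1-\xi_2+\xi_3.$$

CASE 1. The class of $\xi_i-\xi_j$. We use the usual level set argument for electrical networks. Arrange $\xi_0,\dots,\xi_3$ in increasing order, and let $d_1,d_2,d_3\geq0$ be the consecutive gaps. The square of a difference is at least the sum of the squares of the gaps that it spans. The edges spanning a given gap form a cut. Therefore
$$Y[\xi]\geq d_1^2+d_2^2+d_3^2\geq\tfrac13(d_1+d_2+d_3)^2\geq\tfrac13(\xi_i-\xi_j)^2.$$

CASE 2. The seventh class. For $\{i,j,k\}=\{1,2,3\}$ the edges $0k$ and $ij$ are opposite, and
\begin{equation}\label{opp}
(\xi_0-\xi_k)^2+(\xi_i-\xi_j)^2=\tfrac12(\ell_i^2+\ell_j^2).
\end{equation}
Put $a_k=\min(p_{0k},p_{ij})$ and $a=a_1+a_2+a_3$. After relabelling, $a_3$ is the least of the $a_k$. In each opposite pair call one edge of weight $a_k$ light and the other edge heavy. The excess of the heavy edge is its weight minus $a_k$. By (\ref{opp}), the part of $Y$ that remains when the excesses are removed is at least
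$$\tfrac12(a_1+a_2)\,\ell_3^2\geq\tfrac13a\,\ell_3^2.$$

The three heavy edges meet pairwise, so they form a triangle or a star. If they form a triangle, the three edges at the fourth vertex are light. They form a cut, so $a\geq1$, and (\ref{goal}) holds for $\ell_3$.

Suppose that they form a star with center $c$, and let $b$ be the least excess. Consider the end other than $c$ of a heavy edge with excess $b$. The other two edges at that vertex are light, so the cut around it gives $a+b\geq1$. The form $\ell_3$ is a signed sum of the three differences $\xi_i-\xi_c$, $i\neq c$. Hence the excesses contribute to $Y[\xi]$ at least
$$b\sum_{i\neq c}(\xi_i-\xi_c)^2\geq\tfrac13b\,\ell_3^2.$$
Altogether $Y[\xi]\geq\frac13(a+b)\ell_3^2\geq\frac13\ell_3^2$. \qed

\begin{lem}\label{l6}
Suppose that $\tau\in\HH_3$ satisfies all unimodular inequalities. If $R$ is a rational symmetric $3\times3$ matrix with $\nu(R)=2$, then $2|\det(\tau+R)|\geq1$.
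\end{lem}

\noindent{\bf Proof of Lemma \ref{l6}.} We have $\min Y\geq\lambda$. By Lemma \ref{l5} we can choose $v$ in (\ref{half}) with $Y^{-1}[v]\leq3/\lambda=2\sqrt3$. Put $T=\tau+R$ and $t=T^{-1}[v]$. Then $|t|^2\leq12$ by (\ref{ent}).

Both matrices $T\pm\frac12vv^t$ are integer translates of $\tau$. Therefore
$$1\leq|\det(T\pm\tfrac12vv^t)|^2=|\det T|^2\,|1\pm\tfrac12t|^2.$$
Averaging over the two signs gives
$$1\leq|\det T|^2\Big(1+\frac{|t|^2}4\Big)\leq4|\det T|^2,$$
as required. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} (i) The unimodular inequalities hold on $\B_3$ by (\ref{par}). Conversely, suppose that they hold at $\tau$. We must show that the right side of (\ref{par}) is at least $1$ when $\nu(R)\geq2$. By (\ref{det}) it is at least $\nu(R)\det Y[U]$. Corollary \ref{c1} bounds this from below by $2\lambda$ if $r=1$, by $1.22$ if $r=2$, and by $1.05$ if $r=3$ and $\nu(R)\geq3$. If $r=3$ and $\nu(R)=2$, we apply Lemma \ref{l6} to $\tau[U]$. Pairs with $C=0$ have $|\det D|=1$. Hence $\tau\in\B_3$.

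(ii) The statement on orbits is contained in Example \ref{ex1}. It therefore suffices to show, for $r=1,2,3$, that the inequality $(U_r,0)$ cannot be omitted, where $U_r=(e_1,\dots,e_r)$. Consider the forms
$$Y_1=\begin{pmatrix}1&0&0\\0&2&0\\0&0&2\end{pmatrix},\quad
Y_2=\frac1{\sqrt3}\begin{pmatrix}2&1&0\\1&2&0\\0&0&2\sqrt3\end{pmatrix},\quad
Y_3=2^{-2/3}\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.$$
We have $\det Y_r[U_r]=1$. We claim that $\det Y_r[U]\geq2/\sqrt3$ for every primitive $U$ whose columns span a lattice other than that of $U_r$.

For $Y_1$ all these determinants are at least $2$. For $Y_2$ we have $\min Y_2=2/\sqrt3$ and $\det Y_2=2$. Moreover $Y_2^{-1}[w]\geq2/\sqrt3$ for primitive $w\neq\pm e_3$, and we use (\ref{dual}). For $Y_3$ we have $\min Y_3=2^{1/3}>2/\sqrt3$, and (A) bounds the determinants of rank two from below by $\frac342^{2/3}>2/\sqrt3$. This proves the claim.

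Now let $\tau=icY_r$ with $c<1$ close to $1$. The inequality $(U_r,0)$ fails. By the claim and (\ref{det}), all inequalities belonging to other lattices hold. For the pairs $(U_r,S)$ with $S\neq0$, some entry of $S$ has absolute value at least $1$. By (\ref{ent}), the number $\mu$ then has a positive lower bound independent of $S$ and of $c<1$. So $|\det(\tau[U_r]+S)|\geq c^r(1+\mu^2)^{1/2}\geq1$ for all these $S$, once $c$ is close enough to $1$. Thus $\tau$ violates exactly one unimodular inequality. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t1}.} Conditions (\ref{m1}), (\ref{m2}) say that $\tau\in\PP_3$, and (\ref{list}) holds on $\B_3$. So the conditions are necessary. If they hold, then $\tau$ satisfies all unimodular inequalities by Lemma \ref{l4}. Theorem \ref{t2}(i) gives $\tau\in\B_3$, and hence $\tau\in\F_3$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.} Put $\varepsilon=0.52/g\leq0.13$, so that $Y=I-\varepsilon E$. The eigenvalues of $Y$ are $1$, with multiplicity $g-1$, and $0.48$. The matrix $R=-\frac12E$ has $\nu(R)=2$, and
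$$\nu(R)\,|\det(\tau+R)|=2\det Y=0.96.$$
So $\tau\notin\B_g$ by (\ref{par}).

Let $U$ be a primitive $g\times r$ matrix, let $S$ be symmetric and integral, and put $T=\tau[U]+S$. We show that $|\det T|\geq1$. Let $\Delta=\det(U^tU)$, a positive integer. Let $p\leq g$ be the squared Euclidean length of the orthogonal projection of $(1,\dots,1)^t$ to the column space of $U$. Then
$$\det Y[U]=\Delta(1-\varepsilon p)\geq0.48\,\Delta.$$
If $\Delta\geq3$, we are done by (\ref{det}).

By the Cauchy--Binet formula, $\Delta$ is the sum of the squares of the $r\times r$ minors of $U$. If $\Delta\leq2$, one of these minors is $\pm1$, and after a change of basis the corresponding submatrix is the identity. Each remaining entry of $U$ is then, up to sign, a different minor. So exactly $\Delta-1$ of the remaining entries are nonzero, and they equal $\pm1$.

CASE 1. $\Delta=2$. If $r=1$, then $U=e_i\pm e_j$, so $p\leq2$ and $Y[U]\geq2(1-0.26)>1$. If $r\geq2$, some column of $U$ is a coordinate vector. The corresponding diagonal entry of $T$ has real part in $\frac12+\Z$ and imaginary part $1-\varepsilon$. So $\mu\geq\frac12$ by (\ref{ent}), and (\ref{det}) gives $|\det T|^2\geq0.96^2\cdot\frac54>1$.

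CASE 2. $\Delta=1$. All columns of $U$ are coordinate vectors, so $p=r$, and every entry of $M=\re T$ lies in $\frac12+\Z$. If $r=1$, then $|T|^2\geq0.87^2+\frac14>1$. Let $r\geq2$. The eigenvalues of $Y[U]$ are at most $1$. Computing in an orthonormal eigenbasis of $Y[U]$, we get $\sum\mu_j^2\geq\tr M^2\geq r^2/4$. Hence
$$|\det T|^2\geq(1-r\varepsilon)^2\Big(1+\frac{r^2}4\Big).$$
The right side is at least $0.74^2\cdot2$ for $r=2$, at least $0.61^2\cdot\frac{13}4$ for $r=3$, and at least $0.48^2\cdot5$ for $r\geq4$. Each of these numbers exceeds $1$.

Thus $\tau$ satisfies every unimodular inequality. Moving it into $\PP_g$ by $\Gamma_\infty$ gives a point of $\PP_g\setminus\F_g$ with the same property. For $g\leq3$ the unimodular inequalities do cut out $\F_g$: this is classical for $g=1$, it is contained in \cite{G} for $g=2$, and it is Theorem \ref{t1} for $g=3$. \qed

\end{document}
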